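\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\Wb}{\overline W}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Shock formation for 2D isentropic Euler\\ by iterating Lax's change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

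\begin{abstract}
Buckmaster, Shkoller and Vicol proved that the 2D isentropic Euler equations, for every $\gamma>1$, have solutions with vorticity of order one that form an asymptotically self-similar $C^{1/3}$ cusp. We give a short proof of their theorem, under weaker hypotheses. It rests on one algebraic fact: Lax's change of variables, which removes the singular gradient from the equations for the first derivatives of the non-shocking waves, can be iterated. All the derivatives we need then solve a closed system of transport equations whose right sides contain no derivatives, and a single maximum principle bounds them up to the shock. What remains is a linear $2\times2$ system of ordinary differential equations and Taylor's formula.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The velocity $u$ and density $\rho>0$ of an isentropic ideal gas in the plane obey
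\begin{equation}\label{eq:Euler}
\p_t(\rho u)+\dv(\rho\,u\otimes u)+\nabla\big(\tfrac1\gamma\rho^\gamma\big)=0,\qquad \p_t\rho+\dv(\rho u)=0 .
\end{equation}
Here $\gamma>1$, and sound travels at speed $\rho^\alpha$ with $\alpha=\frac{\gamma-1}2$. Our subject is the following theorem of Buckmaster, Shkoller and Vicol \cite{BSV}.

\begin{theorem}[\bf Informal version of the main theorem]
There is an open set of data in azimuthal symmetry, with amplitude and vorticity of order one and steepest slope about $-1/\eps$, whose solutions lose smoothness after a time $\OO(\eps)$. The solution stays bounded, and its density and vorticity stay away from zero. Its azimuthal derivative blows up in an asymptotically self-similar way, at a computable time and angle, and leaves a $C^{1/3}$ cusp.
\end{theorem}

Theorem \ref{thm:main} is the precise version. It contains \cite[Theorem 4.4 and Corollary 4.7]{BSV}.

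\subsection{Earlier work on shock formation}

In one dimension, Lax \cite{Lax} proved gradient blowup for genuinely nonlinear $2\times2$ systems. He multiplied the derivative of a Riemann invariant by a weight that turns its equation into a Riccati equation. John \cite{John} treated larger systems, and Lebaud \cite{Lebaud} described the cusp for the $p$-system. In several dimensions, Sideris \cite{Sideris} proved that smooth Euler flows can break down. Christodoulou \cite{Ch} described shock formation for irrotational flows, and Luk and Speck \cite{LS} allowed small vorticity.

The proof in \cite{BSV} uses self-similar variables with three modulation parameters. It closes a bootstrap on four derivatives of each unknown, by means of weighted nonlocal maximum principles and explicit inequalities for the Burgers profile. Buckmaster, Drivas, Shkoller and Vicol \cite{BDSV} refined the description of the cusp and continued the solution past it.

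Neal, Shkoller and Vicol \cite{NSV1} then showed that self-similar variables can be avoided, and theirs is the work closest to ours. They treat azimuthal flows with entropy and $H^6$ data, and prove that the solution stays regular in the coordinates of the fast characteristics. To do so they use the transversality of the three families to trade space derivatives for time derivatives, and they estimate the derivatives order by order up to the fifth. For 1D Euler the same coordinates are used in \cite{NRSV}, together with $L^p$ energy estimates, and in \cite{NSV2}. Anderson, Chaturvedi and Graham \cite{ACG} prove smoothness in such coordinates, and expand the solution about the Burgers profile, for general 1D systems without source terms near simple waves. Chen, Hu and Shen \cite{CHS} treat the $p$-system, which has only two families, by making it semilinear in double characteristic coordinates. Each of these papers goes beyond \cite{BSV} in directions that we do not pursue.

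\subsection{What is simpler here, and what is borrowed}

The main labor in all these proofs is to control higher derivatives of the waves that do not shock, whose differentiated equations contain the gradient that blows up. We remove that gradient from the equations at every order by one computation, Lemma \ref{lem:key}. As a result:
\begin{enumerate}\setlength\itemsep{0em}
\item[(a)] no a priori estimate involves a quantity that becomes infinite at the shock;
\item[(b)] the only continuity argument is the elementary Lemma \ref{lem:max};
\item[(c)] there are no modulation parameters, weighted norms or energy estimates, and the singular gradient is never integrated along a transversal characteristic.
\end{enumerate}

The weight in Lemma \ref{lem:key} is Lax's. Additive corrections to first derivatives are also well known; see Chen, Young and Zhang \cite{CYZ} and the differentiated Riemann variables of \cite{BDSV}. Adjoining derivatives to a diagonal system as new unknowns is classical \cite{RY}. Our contribution is the observation that the corrected derivatives solve a system of the same form as the original one, so that the correction can be repeated and replaces the higher-order estimates. We have not seen this used for shock formation.

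The rest of the proof follows a known pattern. Detecting the shock as a zero of the Jacobian of the fast flow is standard \cite{John,Ho,Al,Ch,NSV1,ACG}. Obtaining the profile from a Taylor expansion of that flow is the usual argument for the Burgers equation \cite{EF,CGM}. We give these steps in full. The only facts about hyperbolic equations that we quote are classical local existence and uniqueness, stated in Appendix \ref{sec:tools}.

\section{Outline of the proof}

\subsection{Homogeneous solutions and Riemann variables}

We use the reduction of \cite{BSV}. In polar coordinates, put
\begin{equation}\label{eq:ansatz}
u_r=r\,a(\theta,t),\qquad u_\theta=r\,b(\theta,t),\qquad \rho=r^{1/\alpha}P(\theta,t),\qquad \theta\in\TT=\RR/2\pi\mathbb Z .
\end{equation}
With $D=\p_t+b\,\p_\theta$, the system \eqref{eq:Euler} becomes
\[
Da+a^2-b^2+\tfrac1\alpha P^{2\alpha}=0,\qquad Db+2ab+P^{2\alpha-1}\p_\theta P=0,\qquad DP+\tfrac\gamma\alpha aP+P\,\p_\theta b=0 .
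\]
Introduce
\[
w=b+\tfrac1\alpha P^\alpha,\qquad z=b-\tfrac1\alpha P^\alpha,\qquad \sigma=w-z=\tfrac2\alpha P^\alpha .
\]
As in \cite{BSV}, from now on $t$ denotes $\frac{1+\alpha}2$ times the physical time. Set
\[
L_k=\p_t+(w+\beta z-k\sigma)\,\p_\theta,\qquad \beta=\tfrac{1-\alpha}{1+\alpha},\qquad k_z=\tfrac{2\alpha}{1+\alpha},\qquad k_a=\tfrac{\alpha}{1+\alpha}.
\]
Where $\sigma>0$, the equations are equivalent to
\begin{equation}\label{eq:wza}
L_0w=F_w,\qquad L_{k_z}z=F_z,\qquad L_{k_a}a=F_a,
\end{equation}
with the polynomial right sides
\begin{gather*}
F_w=-\tfrac{a}{1+\alpha}\big((1-2\alpha)z+(3+2\alpha)w\big),\qquad
F_z=-\tfrac{a}{1+\alpha}\big((1-2\alpha)w+(3+2\alpha)z\big),\\
F_a=\tfrac1{2(1+\alpha)}\big((w+z)^2-\alpha(w-z)^2-4a^2\big).
\end{gather*}
Since $k_z,k_a>0$, we call $w$ the fast wave and $z,a$ the slow waves.

The vorticity is $\omega=w+z-\p_\theta a$. The ratio $\omega/\rho$ is constant along particle paths, and on these paths $\dot r=\frac{2}{1+\alpha}ar$. Hence
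\begin{equation}\label{eq:vort}
L_{k_a}\frac{\omega}{P}=\frac{2a}{\alpha(1+\alpha)}\,\frac{\omega}{P}.
\end{equation}

We prescribe data $(w_0,z_0,a_0)\in C^4(\TT)$ at $t=-\eps$. By Lemma \ref{lem:local}, \eqref{eq:wza} has a unique maximal solution in $C^4(\TT\times[-\eps,T_*))$, and its $C^1$ norm is unbounded if $T_*<\infty$.

\subsection{The fast flow and its Jacobian}

The datum $w_0$ will vary on the length scale $\ell=\eps^{3/2}$. We therefore label the fast characteristics by $y\in\RR/(2\pi/\ell)\mathbb Z$:
\[
\p_t\eta=(w+\beta z)\circ\eta,\qquad \eta(y,-\eps)=\ell y .
\]
Here $f\circ\eta$ means $f(\eta(y,t),t)$, and $|y|$ will denote the distance to $0$ on the circle of labels. Define
\[
W=w\circ\eta,\qquad J=\ell^{-1}\p_y\eta,\qquad N=\eps^{-1/2}\p_yW,\qquad g(y)=\eps\,w_0'(\ell y).
\]
For $t<T_*$ the flow is a diffeomorphism, so $J>0$, and
\begin{equation}\label{eq:slope}
\p_\theta w\circ\eta=\frac{N}{\eps J}.
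\end{equation}
Differentiating the equation for $\eta$ and the equation $\p_tW=F_w\circ\eta$ in $y$ gives
\begin{equation}\label{eq:JN}
\p_tJ=\eps^{-1}N+(\beta\,\p_\theta z)\,J,\qquad
\p_tN=(\p_wF_w)\,N+\eps\,\big(\p_zF_w\,\p_\theta z+\p_aF_w\,\p_\theta a\big)\,J .
\end{equation}
The coefficients are evaluated along $\eta$, and $(J,N)=(1,g)$ at $t=-\eps$.

This system is linear in $(J,N)$, and we follow it only for a time $\OO(\eps)$. If the coefficients in parentheses are bounded in $C^2_y$, then only the term $\eps^{-1}N$ matters, and the solution behaves like a solution of the Burgers equation. So the task is to bound two $y$-derivatives of $\p_\theta z\circ\eta$ and $\p_\theta a\circ\eta$.

\subsection{Plan of the paper}

Section \ref{sec:examples} illustrates the two halves of the argument and is not needed for the proof. Section \ref{sec:main} gives the hypotheses, the theorem and its proof. Section \ref{sec:end} contains closing comments.

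\section{Two simple examples}\label{sec:examples}

\noindent{\bf No slow waves.} If $\gamma=3$ and $z=a=0$, then \eqref{eq:wza} is the Burgers equation, as observed in \cite{BSV}. In this case \eqref{eq:JN} gives
\begin{equation}\label{eq:Burgers}
N=g,\qquad J=1+(1+t/\eps)\,g .
\end{equation}
Suppose $g$ has a unique nondegenerate minimum $g(0)=-1$. Then $J$ first vanishes at $(y,t)=(0,0)$. At that time $\eta$ is cubic in $y$ to leading order and $W$ is linear, so $w$ behaves like a cube root.

\medskip
\noindent{\bf No forcing.} Drop $a$ and the right sides from \eqref{eq:wza}, and let $m=1-1/k_z$. The equation for $\p_\theta z$ contains the singular quantity $\p_\theta\sigma$. Lax's variable $q=\sigma^m\p_\theta z$, however, satisfies
\[
L_{k_z}q=-\sigma^{-m}q^2 .
\]
So $q$ is one more slow wave, forced by a function of $\sigma$ and of slow waves. Differentiating again brings $\p_\theta\sigma$ back, but it cancels from the equation for $\sigma^m\p_\theta q-\frac{m}{k_z}\sigma^{-1}q^2$. Lemma \ref{lem:key} says that such a correction always exists.

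\section{Shock formation for every $\gamma>1$}\label{sec:main}

\subsection{The class of initial data}

For $K\ge1$ and $0<\eps<1$, let $\UU(K,\eps)$ be the set of $(w_0,z_0,a_0)\in C^4(\TT)$ such that, with $g(y)=\eps w_0'(\ell y)$,
\begin{subequations}\label{eq:data}
\begin{gather}
\|w_0\|_{L^\infty}+\|z_0\|_{C^3}+\|a_0\|_{C^3}+\|g\|_{C^3}<K,\label{eq:data:size}\\
w_0-z_0>K^{-1},\qquad w_0+z_0-a_0'>K^{-1},\label{eq:data:pos}\\
g(0)<-1+\eps,\qquad g''(0)>K^{-1},\qquad g(y)>-1-\eps+K^{-1}\min\{|y|^2,1\}\quad\text{for all }y.\label{eq:data:min}
\end{gather}
\end{subequations}
The inequalities are strict, so $\UU(K,\eps)$ is open in $C^4(\TT)$.

For an example, take $\chi\in C_c^\infty(\RR)$ such that $\chi'$ has a unique, nondegenerate global minimum $\chi'(0)=-1$. Let $z_0=a_0=0$, and let $w_0(\theta)=1+\eps^{1/2}\chi(\theta/\ell)$ on $[-\pi,\pi]$. These data lie in $\UU(K,\eps)$ for a fixed $K$ and all small $\eps$.

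For $\nu>0$, the self-similar Burgers profile $\Wb_\nu:\RR\to\RR$ is defined by
\begin{equation}\label{eq:profile}
x=-\Wb_\nu(x)-\nu\,\Wb_\nu(x)^3 .
\end{equation}
The profile used in \cite{BSV} is $\Wb_1$, and $\Wb_\nu(x)=\nu^{-1/2}\Wb_1(\nu^{1/2}x)$.

\begin{remark}[\bf The data of Buckmaster, Shkoller and Vicol]\label{rem:BSV}
The hypotheses of \cite[\S4.1]{BSV} include a numerical bound on $\|g\|_{C^3}$,\footnote{In the 2019 arXiv version these numerical constants have to be enlarged. The conditions $g'(0)=0$, $g''(0)=6$ and $|g'''|\le1$ force $g'(1)\ge 11/2$, whereas $|g'|\le1$ is also required there. Since $K$ is arbitrary, our theorem covers any choice of the constants.} together with
\begin{gather*}
\|z_0\|_{C^n}+\|a_0\|_{C^n}\le1\quad(n\le4),\qquad |w_0-\kappa_0|\le\tfrac12\kappa_0,\qquad \kappa_0\ge8,\\
g(0)=-1,\qquad g''(0)=6,\qquad |g(y)-\Wb_1'(y)|\le\frac{y^2}{40(1+y^2)}\quad(|y|\le\pi/\ell).
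\end{gather*}
These imply \eqref{eq:data} with $K=K(\kappa_0)$. Only the last inequality of \eqref{eq:data:min} needs checking. With $q=\Wb_1(y)^2$ we have $y^2=q(1+q)^2$ and $1+\Wb_1'=3q/(1+3q)$. The last expression is at least $\frac34$ if $q\ge1$, and at least $\frac34q\ge\frac3{16}y^2$ if $q\le1$. Hence $1+g\ge\frac18\min\{y^2,1\}$. The support and decay conditions of \cite{BSV} will not be needed.
\end{remark}

\subsection{The main result}

Let $A_{r_0,r_1}$ denote the annulus $r_0<r<r_1$, and let $\Omega(t)$ be its image under the particle flow from time $-\eps$ to time $t$.

\begin{theorem}[\bf Shock formation]\label{thm:main}
Let $\gamma>1$, $K\ge1$ and $0<R_0<r_0<r_1<R_1$. There are $M=M(\gamma,K)$ and $\eps_0=\eps_0(\gamma,K,R_0,r_0,r_1,R_1)>0$ such that the following holds for all $0<\eps<\eps_0$ and all data in $\UU(K,\eps)$.

\smallskip
\underline{The reduced system.} The unique maximal solution $(w,z,a)\in C([-\eps,T_*);C^4(\TT))$ of \eqref{eq:wza} has $T_*<\infty$ and extends continuously to $t=T_*$. The time $T_*$ is the first time at which the solution $J$ of \eqref{eq:JN} vanishes, and it vanishes at exactly one label $y_*$. Put $\xi(t)=\eta(y_*,t)$ and $\theta_*=\xi(T_*)$. Then:
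\begin{enumerate}\setlength\itemsep{0.1em}
\item[\rm(i)] $|T_*|\le M\eps^2$ and $|\theta_*-\eps(w_0(0)+\beta z_0(0))|\le M\eps^2$.
\item[\rm(ii)] $\|w\|_{L^\infty}+\|z\|_{W^{1,\infty}}+\|a\|_{W^{1,\infty}}\le M$ for all $t\le T_*$.
\item[\rm(iii)] $(T_*-t)\,\p_\theta w(\xi(t),t)\to-1$ as $t\to T_*$, and $\frac1{2(T_*-t)}\le\|\p_\theta w(\cdot,t)\|_{L^\infty}\le\frac2{T_*-t}$ for $t$ near $T_*$.
\item[\rm(iv)] There is $\nu>0$, with $|\nu-\frac16g''(0)|\le M\eps^{1/2}$, such that as $t\to T_*$,
\[
\frac{w\big(\xi(t)+(T_*-t)^{3/2}x,\,t\big)-w(\xi(t),t)}{(T_*-t)^{1/2}}\longrightarrow\Wb_\nu(x)\qquad\text{in }C^3_{\rm loc}(\RR).
\]
\item[\rm(v)] $[w(\cdot,t)]_{C^{1/3}}\le M(1+[w_0]_{C^{1/3}})$ for all $t\le T_*$. The function $w(\cdot,T_*)$ is $C^3$ away from $\theta_*$, and
\[
w(\theta,T_*)=w(\theta_*,T_*)-\big(\nu^{-1/3}+o(1)\big)(\theta-\theta_*)^{1/3}\qquad\text{as }\theta\to\theta_* .
\]
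\end{enumerate}

\underline{The Euler equations.} With $b=\frac12(w+z)$ and $P=(\frac\alpha2\sigma)^{1/\alpha}$, formula \eqref{eq:ansatz} defines a $C^4$ Euler flow for $r>0$ and $t<T_*$. It is the only $C^1$ flow with positive density and the same data on the region
\[
\mathcal D=\{R_0+MR_1(t+\eps)<r<R_1-MR_1(t+\eps),\ -\eps\le t<T_*\},
\]
and $\Omega(t)\times\{t\}\subset\mathcal D$ for $t<T_*$. For every $r>0$,
\begin{equation}\label{eq:blowup}
\lim_{t\to T_*}\p_\theta u_\theta(r,\xi(t),t)=\lim_{t\to T_*}\p_\theta\rho(r,\xi(t),t)=-\infty,
\end{equation}
whereas on $A_{R_0,R_1}\times[-\eps,T_*)$,
\begin{equation}\label{eq:bounded}
|u|+|\rho|+|\p_ru|+|\p_r\rho|+|\p_\theta u_r|\le C(\gamma,K,R_0,R_1).
\end{equation}
The set $\Gamma=\Omega(T_*)\cap\{\theta=\theta_*\}$ is a line segment. The functions $u_\theta(\cdot,T_*)$ and $\rho(\cdot,T_*)$ are $C^{1/3}$ on $\Omega(T_*)$ and have cube-root cusps along $\Gamma$.

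\smallskip
\underline{Vorticity and density.} On $A_{R_0,R_1}\times[-\eps,T_*)$ we have
\[
M^{-1}\le\omega\le M,\qquad \rho\ge\tfrac12R_0^{1/\alpha}\min_{\TT}P(\cdot,-\eps)>0 .
\]
\end{theorem}

Item (i) sharpens the bound $T_*=\OO(\eps^{5/4})$ of \cite{BSV}; compare \cite{NSV1}. In \cite{BSV}, the curve $\xi$ follows the point of steepest slope. Remark \ref{rem:steep} shows that the conclusions hold for that choice too.

\begin{corollary}[\bf Stability]
For small $\eps$, every datum admitted in \cite{BSV} has a $C^4$ neighborhood on which all conclusions of Theorem \ref{thm:main} hold.
\end{corollary}

\begin{proof}
By Remark \ref{rem:BSV}, the open set $\UU(K,\eps)$ is such a neighborhood.
\end{proof}

In the rest of this section, $C$ and the constants in $\OO(\cdot)$ depend only on $\gamma$ and $K$, and $\eps$ is as small as needed. We work on the time interval
\[
I=[-\eps,\min\{T_*,\eps\}),
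\]
whose length is at most $2\eps$. It will turn out that $I=[-\eps,T_*)$.

\subsection{The maximum principle}

For vectors, $|\cdot|$ denotes the maximum norm.

\begin{lemma}\label{lem:max}
Let $f\in C^1(\TT\times I;\RR^n)$ satisfy $|f|\le R$ at $t=-\eps$. Suppose that for some constants $k_j$ we have $|L_{k_j}f_j|\le\Lambda$ for all $j$, at every point where $|f|\le R+1$. If $2\eps\Lambda<1$, then $|f|<R+1$ on $\TT\times I$.
\end{lemma}

\begin{proof}
Suppose there is a first time at which $\max_\TT|f|=R+1$. Integrate each $f_j$ along its own characteristics up to that time. This gives $|f|\le R+2\eps\Lambda<R+1$, a contradiction.
\end{proof}

Applied to \eqref{eq:wza}, the lemma gives
\begin{equation}\label{eq:amp}
|w|,\ |z|,\ |a|\le K+1\qquad\text{on }\TT\times I .
\end{equation}
So the speeds and right sides in \eqref{eq:wza} are $\OO(1)$. Following the characteristics of $w$ and $z$ back from $(\theta,t)$, we find $w(\theta,t)=w_0(\theta_1)+\OO(\eps)$ and $z(\theta,t)=z_0(\theta_2)+\OO(\eps)$, where $|\theta_1-\theta_2|\le C\eps$. Since $|z_0'|\le K$, it follows from \eqref{eq:data:pos} that
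\begin{equation}\label{eq:sigma}
\sigma(\theta,t)=(1+\OO(\eps))\,\sigma(\theta_1,-\eps),\qquad\text{and so}\qquad \tfrac1{2K}\le\sigma\le2K\quad\text{on }\TT\times I .
\end{equation}

\subsection{Derivatives of slow waves are slow waves}

By a \emph{coefficient} we mean a smooth function $\Phi(\sigma,v)$ on $(0,\infty)\times\RR^n$, with scalar, vector or matrix values, that does not depend on the solution. It may depend on $\gamma$, and polynomially on $\eps^{1/2}$. A coefficient and its derivatives are thus bounded on compact sets, uniformly in $\eps$. The letter $\Phi$ denotes a coefficient that may change at each occurrence.

\begin{definition}
A \emph{slow family} is a vector $V=(V_1,\dots,V_n)$ of $C^1$ functions on $\TT\times I$, with $(V_1,V_2)=(z,a)$, such that
\[
L_{k_j}V_j=G_j(\sigma,V),\qquad j=1,\dots,n,
\]
for some $k_j\in\{k_z,k_a\}$ and some coefficients $G_j$. Its \emph{corrected derivative} $V^\sharp$ is given by
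\begin{equation}\label{eq:sharp}
V_j^\sharp=\sigma^{1-1/k_j}\,\p_\theta V_j+H_j(\sigma,V),\qquad
H_j(\sigma,v)=\frac1{k_j}\int_1^\sigma s^{-1/k_j}\,\p_\sigma G_j(s,v)\,ds .
\end{equation}
\end{definition}

Since $w=\sigma+z$, the pair $(z,a)$ is a slow family. The point of the next lemma is that $\p_\theta\sigma$ does not appear in \eqref{eq:key}.

\begin{lemma}[\bf The cancellation]\label{lem:key}
If $V$ is a slow family of class $C^2$, there are coefficients $A_j$ and $B_j$ such that
\begin{equation}\label{eq:key}
L_{k_j}V_j^\sharp=A_j(\sigma,V,\p_\theta z)\cdot V^\sharp+B_j(\sigma,V,\p_\theta z).
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$. Write $k,G,H$ for $k_j,G_j,H_j$, and set $m=1-1/k$ and $q=\p_\theta V_j$. We have $L_k=L_{k'}+(k'-k)\sigma\p_\theta$ for any $k'$, and the speed of $L_k$ is $(1-k)\sigma+(1+\beta)z$. Therefore
\begin{align*}
L_k\sigma&=-k\sigma\,\p_\theta\sigma+E,\qquad\text{where } E=F_w-F_z-k_z\sigma\,\p_\theta z,\\
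L_kV_i&=G_i+(k_i-k)\,\sigma\,\p_\theta V_i,\\
L_kq&=\big(\p_\sigma G-(1-k)q\big)\,\p_\theta\sigma-(1+\beta)(\p_\theta z)\,q+\nabla_vG\cdot\p_\theta V .
\end{align*}
Insert these into
\[
L_kV_j^\sharp=\sigma^mL_kq+\big(m\sigma^{m-1}q+\p_\sigma H\big)L_k\sigma+\nabla_vH\cdot L_kV .
\]
The factor multiplying $\p_\theta\sigma$ is
\[
-(1-k+km)\,\sigma^mq+\big(\sigma^m\p_\sigma G-k\sigma\,\p_\sigma H\big).
\]
The first term vanishes by the choice of $m$, and the second by the choice of $H$. What is left is
\[
L_kV_j^\sharp=\sigma^m\big(\nabla_vG\cdot\p_\theta V-(1+\beta)(\p_\theta z)\,q\big)+\big(m\sigma^{m-1}q+\p_\sigma H\big)E+\nabla_vH\cdot L_kV .
\]
This has the form $\Phi(\sigma,V,\p_\theta z)\cdot\p_\theta V+\Phi(\sigma,V,\p_\theta z)$. Substituting $\p_\theta V_i=\sigma^{1/k_i-1}(V_i^\sharp-H_i)$ gives \eqref{eq:key}.
\end{proof}

We use the lemma three times. The second and third derivatives carry a factor $\ell$, to match the length scale of the data:
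\[
V^0=(z,a),\qquad V^1=\big(V^0,(V^0)^\sharp\big),\qquad V^2=\big(V^1,\ell\,(V^1)^\sharp\big),\qquad V^3=\big(V^2,\ell\,(V^2)^\sharp\big).
\]

\begin{proposition}[\bf Bounds for the slow waves]\label{prop:slow}
Each $V^n$ is a slow family of class $C^{4-n}$, and
\begin{equation}\label{eq:invert}
\p_\theta V^0=\Phi(\sigma,V^1),\qquad \ell\,\p_\theta V^1=\Phi(\sigma,V^2),\qquad \ell\,\p_\theta V^2=\Phi(\sigma,V^3).
\end{equation}
Moreover $|V^3|\le C$ on $\TT\times I$. In particular, $|\p_\theta z|+|\p_\theta a|\le C$ there.
\end{proposition}

\begin{proof}
Whenever $V^n$ is slow, $V^{n+1}$ is defined, and solving \eqref{eq:sharp} for the derivative gives the corresponding identity in \eqref{eq:invert}. In particular $\p_\theta z=\Phi(\sigma,V^1)$. Hence \eqref{eq:key} for $V^0$ says that $V^1$ is slow. For $n=1$ and then $n=2$, equation \eqref{eq:key} for $V^n$, multiplied by $\ell$, says that $V^{n+1}$ is slow. Each step costs one derivative.

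At $t=-\eps$, regard all functions as functions of $y=\theta/\ell$. Since $\p_y[w_0(\ell y)]=\eps^{1/2}g$, condition \eqref{eq:data:size} bounds $\sigma$, $z$, $a$, $\p_\theta z$ and $\p_\theta a$ in $C^2_y$ at that time. So $V^1$ is initially bounded in $C^2_y$. For $n=1,2$, formula \eqref{eq:sharp} gives $V^{n+1}=\Phi(\sigma,V^n,\p_yV^n)$. Hence $V^2$ is initially bounded in $C^1_y$, and $|V^3|\le R$ initially, for some $R=R(\gamma,K)$.

By \eqref{eq:sigma}, $\sigma$ stays in a fixed compact subset of $(0,\infty)$. The right sides $G_j(\sigma,V^3)$ of the slow family $V^3$ are therefore bounded by some $\Lambda(\gamma,K)$ wherever $|V^3|\le R+1$. Lemma \ref{lem:max} finishes the proof.
\end{proof}

\subsection{Comparison with the Burgers flow}

We can now show that \eqref{eq:Burgers} holds for every $\gamma$, up to an error $\OO(\eps)$. The norms below are taken in the variable $y$.

\begin{proposition}\label{prop:JN}
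For $t\in I$ we have $\|\p_t(J,N)\|_{C^2}\le C/\eps$ and
\begin{equation}\label{eq:approx}
\|N-g\|_{C^2}+\|\eps\,\p_tJ-g\|_{C^2}+\|J-1-(1+t/\eps)g\|_{C^2}\le C\eps .
\end{equation}
\end{proposition}

\begin{proof}
Let $Y=(J,N)$ and $U^n=(\sigma,V^n)\circ\eta$. By \eqref{eq:sigma} and Proposition \ref{prop:slow}, $U^1$, $U^2$ and $U^3$ take values in fixed compact sets on which $\sigma>0$. The chain rule gives
\[
\p_y(\sigma\circ\eta)=\eps^{1/2}N-\ell J\,(\p_\theta z)\circ\eta,\qquad \p_y(V^n\circ\eta)=J\,(\ell\,\p_\theta V^n)\circ\eta .
\]
By \eqref{eq:invert}, the system \eqref{eq:JN} and these two identities take the form
\begin{equation}\label{eq:Y}
\p_tY=\eps^{-1}(N,0)+\Phi(U^1)Y,\qquad \p_yU^1=\Phi(U^2)Y,\qquad \p_yU^2=\Phi(U^3)Y .
\end{equation}

The first equation is linear in $Y$, with a matrix of size $\OO(1/\eps)$, on a time interval of length at most $2\eps$. Its initial value $(1,g)$ is bounded in $C^2$. So for $j\le2$, Gr\"onwall's inequality shows that a bound $\|U^1\|_{C^j}\le C$ on $I$ implies a bound $\|Y\|_{C^j}\le C$ on $I$.

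The case $j=0$ bounds $Y$. The last two equations in \eqref{eq:Y} then bound $U^1$ and $U^2$ in $C^1$, so $Y$ is bounded in $C^1$. The middle equation now bounds $U^1$ in $C^2$, so $Y$ is bounded in $C^2$.

Thus $\|\Phi(U^1)Y\|_{C^2}\le C$, which means that $\|\p_tN\|_{C^2}\le C$ and $\|\eps\,\p_tJ-N\|_{C^2}\le C\eps$. Integration in time gives \eqref{eq:approx}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The time and place of the singularity}

By \eqref{eq:approx} and \eqref{eq:data:min}, we have $0<J(0,t)\le-t/\eps+C\eps$ on $I$. Hence $T_*\le C\eps^2$ and $I=[-\eps,T_*)$. The bound (ii) follows from \eqref{eq:amp} and Proposition \ref{prop:slow}. By \eqref{eq:wza}, $z$ and $a$ are also Lipschitz in time, so they extend to $t=T_*$. By Proposition \ref{prop:JN}, $J$ and $N$ extend to $C([-\eps,T_*];C^2)$. Since $\p_t\eta$ and $\p_tW$ are bounded, $\eta$ and $W$ extend to $C([-\eps,T_*];C^3)$.

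The function $J(\cdot,T_*)\ge0$ has a zero $y_*$. Otherwise \eqref{eq:slope} and (ii) would bound the solution in $C^1$ up to $T_*$, contrary to Lemma \ref{lem:local}.

Write $s=1+t/\eps$, so that $0\le s\le1+C\eps$. From \eqref{eq:approx} and \eqref{eq:data:min},
\begin{equation}\label{eq:Jlow}
J(y,t)\ge1-s+sK^{-1}\min\{|y|^2,1\}-C\eps .
\end{equation}
At $(y_*,T_*)$ this gives first $s\ge1-C\eps$, and then $|y_*|^2\le C\eps$. Thus
\[
|T_*|\le C\eps^2,\qquad |y_*|\le C\eps^{1/2}.
\]
It follows that $\xi(-\eps)=\ell y_*=\OO(\eps^2)$ and $\dot\xi(-\eps)=w_0(0)+\beta z_0(0)+\OO(\eps)$. Also $\ddot\xi=F_w+\beta(F_z+k_z\sigma\,\p_\theta z)$ is $\OO(1)$. Integrating over $[-\eps,T_*]$ proves (i).

Next let $\delta=1/(4K^2)$. On $|y|\le\delta$, the conditions \eqref{eq:data} give $g\le-\frac34+\eps$ and $g''\ge\frac3{4K}$. By \eqref{eq:approx}, we have $\eps\,\p_tJ\le-\frac12$ and $\p_y^2J(\cdot,T_*)\ge\frac1{2K}$ there. Since $y_*$ minimizes $J(\cdot,T_*)$, we also have $\p_yJ(y_*,T_*)=0$. Use Taylor's formula for $|y|\le\delta$, and \eqref{eq:Jlow} for $|y|\ge\delta$. For all $t\le T_*$ we obtain
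\begin{equation}\label{eq:Jquad}
J(y,t)\ge\frac{T_*-t}{2\eps}+\frac{(y-y_*)^2}{4K}\quad\text{if }|y|\le\delta,\qquad\quad J(y,t)\ge\frac{\delta^2}{2K}\quad\text{if }|y|\ge\delta .
\end{equation}
So $(y_*,T_*)$ is the only zero of $J$. In particular, $(y,t)\mapsto(\eta(y,t),t)$ is a homeomorphism up to and including $t=T_*$. Hence $w=W\circ\eta^{-1}$ extends continuously to $t=T_*$, and $w(\cdot,T_*)$ is $C^3$ away from $\theta_*$.

\subsubsection{The self-similar profile and the blowup rate}

Set
\[
\mu=-N(y_*,T_*),\qquad \nu=\frac{\p_y^2J(y_*,T_*)}{6\mu^3}.
\]
Since $J(y_*,T_*)=0$, estimate \eqref{eq:approx} gives $g(y_*)=-1+\OO(\eps)$. Hence $\mu=1+\OO(\eps)$ and $\nu=\frac16g''(0)+\OO(\eps^{1/2})>0$.

Keep $\eps$ fixed and let $\tau=T_*-t\to0$. Put $h=\mu^{-1}(\tau/\eps)^{1/2}$, lift $\eta$ to the real line, and define
\[
X_t(\zeta)=\frac{\eta(y_*+h\zeta,t)-\xi(t)}{\tau^{3/2}},\qquad S_t(\zeta)=\frac{W(y_*+h\zeta,t)-W(y_*,t)}{\tau^{1/2}} .
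\]
The quotient in (iv) is $S_t\circ X_t^{-1}$. Both $X_t$ and $S_t$ vanish at $\zeta=0$, and
\[
X_t'(\zeta)=\frac{\eps\,J(y_*+h\zeta,t)}{\mu\tau}=\frac{J(y_*+h\zeta,t)}{\mu^3h^2},\qquad S_t'(\zeta)=\frac{N(y_*+h\zeta,t)}{\mu}.
\]
The second formula shows that $S_t\to-\zeta$ in $C^3_{\rm loc}$. For $X_t$ we have three limits.
\begin{itemize}\setlength\itemsep{0em}
\item By \eqref{eq:JN}, $\eps\,\p_tJ(y_*,t)\to-\mu$. Hence $X_t'(0)\to1$.
\item Since $\p_yJ(y_*,T_*)=0$, we have $|\p_yJ(y_*,t)|\le C\tau/\eps\le Ch^2$. Hence $X_t''(0)\to0$.
\item $X_t'''(\zeta)=\mu^{-3}\,\p_y^2J(y_*+h\zeta,t)\to6\nu$, locally uniformly.
\end{itemize}
So $X_t\to\zeta+\nu\zeta^3$ in $C^3_{\rm loc}$. The maps $X_t$ are increasing and the limit has derivative at least $1$, so the inverses converge in $C^3_{\rm loc}$ as well. By \eqref{eq:profile}, $S_t\circ X_t^{-1}\to\Wb_\nu$. This is (iv).

Differentiating (iv) at $x=0$ gives $\tau\,\p_\theta w(\xi(t),t)\to-1$, and with it the lower bound in (iii). For the upper bound we use \eqref{eq:slope}. On $|y|\le\delta$ we have $g\le-\frac12$. There \eqref{eq:approx} and $J(\cdot,T_*)\ge0$ give
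\[
\eps J\ge\tau\,(|g|-C\eps),\qquad |N|\le|g|+C\eps,
\]
so that $\tau|\p_\theta w|\le1+C\eps$. On $|y|\ge\delta$, \eqref{eq:Jquad} gives $\tau|\p_\theta w|\le C\tau/\eps$, which tends to $0$. This proves (iii).

\begin{remark}[\bf The point of steepest slope]\label{rem:steep}
Let $\hat\xi(t)=\eta(\hat y(t),t)$ be any minimum point of $\p_\theta w(\cdot,t)$. For $t$ near $T_*$, (iii) and \eqref{eq:slope} give $J(\hat y,t)\le Ch^2$, so $|\hat y-y_*|\le Ch$ by \eqref{eq:Jquad}. Thus $(\hat\xi-\xi)/\tau^{3/2}$ stays bounded. By (iv) it tends to $0$, the only minimum point of $\Wb_\nu'$. Hence $\hat\xi(t)\to\theta_*$, and (iii) and (iv) hold with $\hat\xi$ in place of $\xi$. So does \eqref{eq:blowup}, which is deduced from (iii) below.
\end{remark}

\subsubsection{The cusp and the H\"older bound}

At $t=T_*$, Taylor's formula gives, as $y\to y_*$,
\[
\eta(y,T_*)-\theta_*=(\nu+o(1))\,\big(\eps^{1/2}\mu\,(y-y_*)\big)^3,\qquad
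W(y,T_*)-W(y_*,T_*)=-(1+o(1))\,\eps^{1/2}\mu\,(y-y_*).
\]
Eliminating $y-y_*$ yields the expansion in (v).

For the uniform bound, fix $t\le T_*$ and an arc of labels of length $d\le2\pi/\ell$. Let $\Delta$ denote the increment across this arc. At least half of the arc lies at distance at least $d/4$ from $y_*$. So \eqref{eq:Jquad} gives
\[
\Delta\eta=\ell\int J\,dy\ge C^{-1}\ell\,\min\{d^3,d\}.
\]
If $d\le1$, then $|\Delta W|\le C\eps^{1/2}d=C(\ell d^3)^{1/3}$. If $d\ge1$, then $N=g+\OO(\eps)$ gives
\[
|\Delta W|\le[w_0]_{C^{1/3}}(\ell d)^{1/3}+C\ell d\le\big([w_0]_{C^{1/3}}+C\big)(\ell d)^{1/3}.
\]
In both cases $|\Delta W|\le C(1+[w_0]_{C^{1/3}})(\Delta\eta)^{1/3}$. This completes the proof of (v).

\subsubsection{Density, vorticity, and the Euler flow}

By \eqref{eq:sigma}, $P=(\frac\alpha2\sigma)^{1/\alpha}$ satisfies $P\ge\frac12\min P(\cdot,-\eps)$ and $C^{-1}\le P\le C$. This gives the bound on $\rho$. By \eqref{eq:vort} and \eqref{eq:amp}, $\omega/P$ changes by a factor $1+\OO(\eps)$ along each characteristic of $L_{k_a}$. Initially $K^{-1}\le\omega\le K$. Hence $C^{-1}\le\omega\le C$ throughout.

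Since $\sigma>0$, the functions
\[
u_r=ra,\qquad u_\theta=\tfrac r2(w+z),\qquad \rho=\big(\tfrac{\alpha r}2(w-z)\big)^{1/\alpha}
\]
form a $C^4$ Euler flow for $r>0$ and $t<T_*$, and (ii) gives \eqref{eq:bounded}. Both $u_\theta$ and $\rho$ are smooth functions of $(r,w,z)$ with positive derivative in $w$, and $z$ is uniformly Lipschitz. So (iii) gives \eqref{eq:blowup}, and (v) gives the H\"older bounds and the cusps.

Particle paths solve $\dot\theta=\frac{w+z}{1+\alpha}$ and $\dot r=\frac{2a}{1+\alpha}r$. By \eqref{eq:amp}, the particle flow converges locally uniformly as $t\to T_*$, which defines $\Omega(T_*)$. For $t\le T_*$ this flow maps each ray to a ray, dilating it by a factor $\lambda=1+\OO(\eps)$, and every ray is reached. So $\Omega(t)$ meets each ray in a nonempty union of intervals $(\lambda r_0,\lambda r_1)$. For small $\eps$, it follows that $\Gamma$ is a segment and that $\Omega(t)\times\{t\}\subset\mathcal D$ for $t<T_*$.

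Finally, on $A_{R_0,R_1}$ the propagation speed in the time variable $t$ is $\frac2{1+\alpha}(|u|+\rho^\alpha)\le CR_1$. Choose $M$ larger than all the constants $C$ above. The backward cone of speed $MR_1$ from any point of $\mathcal D$ stays in $\mathcal D$, so Lemma \ref{lem:unique} gives uniqueness on $\mathcal D$. Theorem \ref{thm:main} is proved. \qed

\section{Concluding remarks}\label{sec:end}

The explicit form of $F_w$, $F_z$ and $F_a$ played no role in the proof of (i)--(v). We used that the system is diagonal with smooth right sides, and that the slow speeds differ from the fast one. The second fact is what allows the division by $k_j$ and by $\sigma$ in \eqref{eq:sharp}. The slow speeds need not differ from each other, which is why many slow waves can share two speeds.

The construction \eqref{eq:sharp} can be read as an extension of the transport of specific vorticity. Evaluating the integral for $G=F_a$ gives
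\[
a^\sharp=-\sigma^{-1/\alpha}\,\omega+1+2z .
\]
The first term is a constant multiple of $\omega/P$, and the others come from the lower limit of integration. In \cite{BSV}, $\omega/P$ is used to bound $\p_\theta a$ after the bootstrap has been closed. Lemma \ref{lem:key} supplies an analogous quantity for each derivative of each slow wave.

The method relies on diagonal form, so it does not recover the results of \cite{ACG} for general systems. It also says nothing about the solution after $T_*$, for which we refer to \cite{BDSV}.

\appendix

\section{Classical tools}\label{sec:tools}

\begin{lemma}[\bf Local existence and continuation]\label{lem:local}
Let $\lambda_i,F_i\in C^\infty(\RR^n)$, and consider
\[
\p_tf_i+\lambda_i(f)\,\p_\theta f_i=F_i(f),\qquad i=1,\dots,n,
\]
with data in $C^4(\TT)$ at time $t_0$. There are $T_*\in(t_0,\infty]$ and a solution $f\in C^4(\TT\times[t_0,T_*))$, unique among $C^1$ solutions, such that $\sup_{t<T_*}\|f(\cdot,t)\|_{C^1}=\infty$ if $T_*<\infty$.
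\end{lemma}

This is the classical local theory in one space dimension; see \cite{Do,HW} and \cite[Chapter 1]{RY}. We recall why the lifespan depends only on the $C^1$ norm. The iterates defined by $(\p_t+\lambda_i(f^m)\p_\theta)f_i^{m+1}=F_i(f^m)$ are bounded in $C^1$ and contract in $C^0$ on a time interval determined by the $C^1$ norm of the data. For $j=2,3,4$, the equation for $\p_\theta^jf^{m+1}$ is affine in the derivatives of order $j$, with coefficients that involve only lower derivatives. Gr\"onwall's inequality therefore bounds these derivatives and their moduli of continuity on the same interval, and the Arzel\`a--Ascoli theorem applies.

\begin{lemma}[\bf Local uniqueness]\label{lem:unique}
Let $(u,\rho)$ and $(\tilde u,\tilde\rho)$ be $C^1$ solutions of \eqref{eq:Euler}, in physical time, with positive densities on the cone $\{|X-X_0|\le\Lambda(t_1-t),\ t_0\le t\le t_1\}$. Assume that $|u|+\rho^\alpha\le\Lambda$ there. If the two solutions agree at $t=t_0$, then they agree on the cone.
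\end{lemma}

\begin{proof}
Put $v=u-\tilde u$, $\varsigma=(\rho^\alpha-\tilde\rho^\alpha)/\alpha$ and $e=|v|^2+\varsigma^2$. Subtracting the equations gives
\[
\p_te+\dv(e\,u+2\rho^\alpha\varsigma\,v)\le C'e,
\]
where $C'$ depends on the $C^1$ norms of $u$, $\tilde u$, $\rho^\alpha$ and $\tilde\rho^\alpha$. The flux has length at most $\Lambda e$. Integrate over the time slices of the cone and apply Gr\"onwall's inequality.
\end{proof}

\end{document}
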